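\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}

\title{A Short Proof of the $3$-Spanner Lower Bound\\ in the Message-Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiplicative $3$-spanner of a graph is a subgraph in which no distance grows by more than a factor of $3$. Fern\'andez, Woodruff and Yasuda stated that computing one takes $\Omega(\sqrt{s}\,n^{3/2})$ bits of communication when the edges of an $n$-vertex graph are partitioned among $s$ players. Their argument uses the multiparty set disjointness theorem and a family of unbalanced biregular graphs of girth $6$. We give a short, self-contained proof that uses neither and works for all $1\le s\le n$. It needs only the chain rule, Pinsker's inequality, and the fact that two lines meet in at most one point. The proof also closes a gap, since the biregular graphs in the original argument do not exist for large $s$. Its one communication lemma, on reporting the isolated edges of a union of matchings, also gives the lower bounds of the same authors for additive $2$-spanners and multiplicative $(2k-1)$-spanners, with and without edge duplication.
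\end{abstract}

\section{Introduction}

When the edges of a large graph are stored on many machines, even a rough picture of its distances can be expensive to assemble. A \emph{spanner} \cite{PS89} is such a picture. A subgraph $H$ of an unweighted graph $G$ is a \emph{multiplicative $\alpha$-spanner} if $d_H(u,v)\le\alpha\,d_G(u,v)$ for all vertices $u,v$. It is an \emph{additive $\beta$-spanner} if $d_H(u,v)\le d_G(u,v)+\beta$ for all $u,v$. We ask how many bits the machines must exchange to produce a spanner, with no restriction on its size.

\paragraph{Message-Passing Model.}
Players $P^1,\dots,P^s$ hold edge sets $E_1,\dots,E_s$ on $n$ common vertices, and $G$ is their union. Each player has a private link to a coordinator, who has no input and must output the spanner. The problem is \emph{without duplication} if the sets $E_i$ are promised to be disjoint, and \emph{with duplication} otherwise.

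Woodruff and Zhang \cite{WZ13} computed additive $2$-spanners in this model with $\tilde O(sn^{3/2})$ bits. Fern\'andez, Woodruff and Yasuda \cite{FWY20} then studied spanners systematically, and lowered the cost to $\tilde O(\sqrt s\,n^{3/2})$ in the absence of duplication. The result they single out is a matching lower bound that holds even for multiplicative $3$-spanners \cite[Theorem 17]{FWY20}. (We use the numbering of the arXiv version.) This bound has been quoted since, for example in \cite{Zhu23}, and we know of no other proof of it.

\subsection{Our Results}

We prove this lower bound from first principles.

\begin{theorem}\label{thm:main}
For $1\le s\le n$, the randomized communication complexity of computing a multiplicative $3$-spanner without duplication is $\Omega(\sqrt s\,n^{3/2})$.
\end{theorem}

The range of $s$ contains the regime $s\ll n$ assumed throughout \cite{FWY20}. The proof consists of Sections~\ref{sec:iso} and~\ref{sec:three}, together with two standard facts stated in Section~\ref{sec:prelim}. The remaining bounds in Table~\ref{tab} take a few more lines each.

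\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Problem & Duplication & Lower bound & In \cite{FWY20} & Here\\ \hline
$\times3$-spanner & without & $\Omega(\sqrt s\,n^{3/2})$ & Theorem 17 & Theorem~\ref{thm:main}\\ \hline
$+2$-spanner & without & $\Omega(\sqrt s\,n^{3/2})$ & Theorem 17 & Corollary~\ref{cor:add}\\ \hline
$+2$-spanner & with & $\Omega(sn^{3/2})$ & Theorem 4 & Corollary~\ref{cor:add}\\ \hline
$\times(2k-1)$-spanner & with & $\Omega(sn^{1+1/k})$ & Theorem 15 & Theorem~\ref{thm:general}\\ \hline
$\times(2k-1)$-spanner & without & $\Omega(s^{1/2-1/(2k)}n^{1+1/k}+sn)$ & Theorem 21 & Theorem~\ref{thm:general}\\ \hline
\end{tabular}
\caption{Lower bounds proved here. As in \cite{FWY20}, the last two assume the girth conjecture for $k$.}\label{tab}
\end{table}

\subsubsection{The Earlier Argument}

The argument of \cite{FWY20} imports two results. The first is the theorem of Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan \cite{BEOPV13} that $s$-player set disjointness on $m$ elements costs $\Omega(sm)$ bits when $s=\Omega(\log m)$. Chattopadhyay and Mukhopadhyay \cite{CM15} simplified its proof and extended it to all $s\ge2$.

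The second is a biregular bipartite graph of girth $6$ with sides of sizes $\Theta(n/s)$ and $\Theta(n)$ and with $\Theta(n^{3/2}/\sqrt s)$ edges. Each player receives a private copy of the small side. For large $s$ there is no such graph (Remark~\ref{rem:gap}), so a different hard instance is needed however the disjointness bound is proved.

\subsubsection{The New Argument}

We take the ordinary point--line incidence graph, replace every edge by a block $K_{s,s}$, and assign each player one perfect matching of each block. An input edge that is isolated within its block lies in every $3$-spanner. A player who holds only a matching cannot see which of its edges are isolated. We show that each link must therefore carry a constant number of bits per assigned edge, and we add up over the links. No multiparty lower bound is used.

The new steps are the reduction to isolated edges and the input distribution for that problem, which makes every link expensive at once even when the matchings are disjoint. The other ideas have precedents.
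\begin{itemize}
\item Setting one player against all the others, and hiding important items among noise, are ideas of Phillips, Verbin and Zhang \cite{PVZ12}. Closest to our Lemma~\ref{lem:iso} is the matching lower bound of Huang, Radunovi\'c, Vojnovi\'c and Zhang \cite{HRVZ15}, which places noise edges on a random vertex set and sums information over links. Charging a link for information in both directions appears in \cite{BEOPV13}.
\item The calculation on one link adapts the information-theoretic proof for two-party disjointness of Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS04}, with the conditioning and the use of Pinsker's inequality as in \cite{RY20}. We carry it out in full.
\item Blow-ups of graphs without $4$-cycles were used for fault-tolerant spanners in \cite{BDPV18}. A blow-up by a factor $\sqrt s$ appears in \cite[Theorem 21]{FWY20}, where it gives $\Omega(s^{1/4}n^{3/2})$ for $3$-spanners.
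\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $\tilde O$ hides powers of $\log n$. We write $\Ent$ for entropy, $\I$ for mutual information, and $z^+=\max(z,0)$. The total variation distance is $\Delta(P,Q)=\sum_t(P(t)-Q(t))^+$.

We use the standard form of the model \cite{BEOPV13}. The coordinator repeatedly sends a message to a player of its choice, who replies. Messages are nonempty self-delimiting bit strings, and a player sees only its own input and its own link. A randomized protocol is a random choice $R$ of a deterministic protocol, independent of the input; this covers both public and private coins. It must succeed with probability at least $2/3$ on every input. Its cost is the worst-case total number of bits sent. Let $\Pi_i$ be the sequence of messages on the link of $P^i$, and let $|\Pi_i|$ be their total length.

We need two standard facts, which are proved in Appendix~\ref{app:simple}.

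\begin{lemma}\label{lem:link}
\textup{(a)} Fix $R$ and $\pi$. The event $\Pi_i=\pi$ is the conjunction of a condition on $E_i$ and a condition on the other players' inputs. On this event, the other players' inputs determine the output.

\textup{(b)} Under any input distribution, $\Ent(\Pi_i)\le3(\E|\Pi_i|+1)$.
\end{lemma}

\begin{lemma}\label{lem:pinsker}
Suppose the events $\{U=u,V=v\}$ and $\{U=u',V=v\}$ each have probability at least $\gamma$, and the distributions of $T$ given these two events are at total variation distance $\delta$. Then $\I(U;T\mid V)\ge\gamma\delta^2$.
\end{lemma}

\section{Isolated Edges}\label{sec:iso}

An edge of a set $E$ is \emph{isolated} if it shares no endpoint with another edge of $E$.

\begin{definition}[Isolated edge problem]
Fix perfect matchings $M_1,\dots,M_s$, not necessarily disjoint, on a common set of $2m$ vertices. Player $P^i$ receives a set $E_i\subseteq M_i$. The coordinator must output a subset $F$ of $E=\bigcup_iE_i$ that contains every isolated edge of $E$.
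\end{definition}

\begin{lemma}\label{lem:iso}
For any choice of the matchings, the isolated edge problem has randomized communication complexity at least $s(m/864-1)$.
\end{lemma}

\begin{proof}
Draw the input with independent fair coins. First \emph{mark} each vertex with probability $1/2$. Then, for each $i$, put each edge of $M_i$ with two marked endpoints into $E_i$ with probability $1/2$. We show that $\Ent(\Pi_i)\ge m/288$ for every $i$. Lemma~\ref{lem:link}(b), summed over $i$, then finishes the proof.

Fix $i$, and write $\Pi=\Pi_i$ and $M_i=\{e_1,\dots,e_m\}$. Let $X_j\in\{0,1\}$ indicate whether $e_j\in E_i$, and let $Y_j\in\{0,1,2\}$ count the marked endpoints of $e_j$. Since $M_i$ is a matching, the pairs $(X_j,Y_j)$ are independent. Each pair takes the values $(0,0)$, $(0,2)$, $(1,2)$ with probabilities $1/4$, $1/8$, $1/8$. Put
\[
T_j=(R,\Pi,X_{<j},Y_{>j}).
\]

\paragraph{Step 1: Splitting the information among the edges.}
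By the chain rule and the independence of $R$ and the $m$ pairs,
\begin{align*}
\Ent(\Pi)\ge\I(X;\Pi\mid R,Y)
&=\sum_j\I(X_j;\Pi\mid R,X_{<j},Y)\\
&=\sum_j\I(X_j;R,\Pi,X_{<j},Y_{\ne j}\mid Y_j)\ \ge\ \sum_j\I(X_j;T_j\mid Y_j).
\end{align*}
Exchanging $X$ with $Y$ and reversing the order of the indices gives $\Ent(\Pi)\ge\sum_j\I(Y_j;T_j\mid X_j)$. It therefore suffices to show that, for each $j$,
\begin{equation}\label{eq:goal}
\I(X_j;T_j\mid Y_j)+\I(Y_j;T_j\mid X_j)\ge\frac1{144}.
\end{equation}

\paragraph{Step 2: Planting one edge.}
For $x\in\{0,1\}$ and $y\in\{0,2\}$, define \emph{experiment $xy$} as follows. Draw the input conditioned on $Y_j=y$, set $X_j=x$ by adding $e_j$ to $E_i$ or removing it, and run the protocol. Let $Q_{xy}$ be the resulting distribution of $T_j$. For $xy\ne10$, the experiment is the same as conditioning on $(X_j,Y_j)=(x,y)$.

In experiment $00$ nobody holds $e_j$. In experiment $10$ the edge $e_j$ is present, and it is isolated because its endpoints are unmarked. The protocol is correct with probability at least $2/3$ on every input, so
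\begin{equation}\label{eq:gap}
\Pr\nolimits_{00}[e_j\notin F]-\Pr\nolimits_{10}[e_j\notin F]\ge\frac13.
\end{equation}

The triple $W=(R,X_{<j},Y_{>j})$ has the same distribution in all four experiments. Given $W$, the only randomness left in $E_i$ comes from the coins that decide whether $e_{j+1},\dots,e_m$ join $E_i$. These coins are independent of $W$ and the other players' inputs. So, given $W$, the set $E_i$ is independent of the other inputs, its distribution does not depend on $y$, and theirs does not depend on $x$. By Lemma~\ref{lem:link}(a) we can write
\[
Q_{xy}(t)=a_x(t)\,b_y(t),\qquad
\Pr\nolimits_{xy}[T_j=t,\ e_j\notin F]=a_x(t)\,c_y(t),
\]
where $a_x\ge0$ and $0\le c_y\le b_y$. (The probability of the value of $W$ is absorbed into $a_x$.)

Substitute this into \eqref{eq:gap}, and use $b_0\le b_2+(b_0-b_2)^+$ and $(a_0-a_1)^+\le a_0$:
\begin{align*}
\frac13\le\sum_t(a_0-a_1)\,c_0\le\sum_t(a_0-a_1)^+b_0
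&\le\sum_t(a_0-a_1)^+b_2+\sum_ta_0\,(b_0-b_2)^+\\
&=\Delta(Q_{02},Q_{12})+\Delta(Q_{00},Q_{02}).
\end{align*}
Call these two distances $\delta_1$ and $\delta_2$. Lemma~\ref{lem:pinsker} gives $\I(X_j;T_j\mid Y_j)\ge\delta_1^2/8$ and $\I(Y_j;T_j\mid X_j)\ge\delta_2^2/8$. Since $\delta_1^2+\delta_2^2\ge(\delta_1+\delta_2)^2/2\ge1/18$, inequality \eqref{eq:goal} follows.
\end{proof}

\section{Multiplicative Spanners}

\subsection{Multiplicative \texorpdfstring{$3$}{3}-Spanners without Duplication}\label{sec:three}

For a prime $q$, let $Z$ be the incidence graph of the $q^2$ points and the $q^2$ nonvertical lines of the plane $\mathbb F_q^2$. It has $q^3$ edges. Define a bipartite graph $B$ on $V(Z)\times\mathbb Z_s$ by replacing each edge $p\ell$ of $Z$ with the complete bipartite graph between $\{p\}\times\mathbb Z_s$ and $\{\ell\}\times\mathbb Z_s$. We call these complete bipartite graphs \emph{blocks}. They partition the edges of $B$.

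\begin{lemma}\label{lem:forced}
Let $uv$ be an edge of a subgraph $G\subseteq B$, and suppose no other edge of $G$ in the same block meets $u$ or $v$. Then every multiplicative $3$-spanner of $G$ contains $uv$.
\end{lemma}

\begin{proof}
Otherwise, as $B$ is bipartite, $G$ contains a path $u,v',u',v$ on four distinct vertices. Name the endpoints so that the first coordinates along the path are $p,\ell',p',\ell$, with $p$ a point. The points $p,p'$ both lie on both lines $\ell,\ell'$, so $\ell'=\ell$ or $p'=p$. Then $uv'$ or $u'v$, respectively, lies in the block of $uv$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. We may also assume $s\le n/8$: otherwise give empty inputs to all but $\lfloor n/8\rfloor$ players and let the coordinator simulate those with empty inputs, which loses a constant factor in the bound. By Bertrand's postulate there is a prime $q$ with $n/(8s)\le q^2\le n/(2s)$. Then $B$ has $2sq^2\le n$ vertices, and we pad it to $n$ with vertices of degree zero.

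Let $M_i$ consist of the edges $\{(p,r),(\ell,r+i)\}$ with $p\ell\in E(Z)$ and $r\in\mathbb Z_s$. The sets $M_1,\dots,M_s$ are disjoint, and each restricts to a perfect matching of every block. If we pull the blocks apart into vertex-disjoint copies, the $M_i$ become perfect matchings with $m=sq^3$ edges each.

Given inputs $E_i\subseteq M_i$ to the isolated edge problem for these matchings, the players regard their edges as edges of $B$ and run the spanner protocol. No edge is duplicated. A $3$-spanner contains only input edges, and by Lemma~\ref{lem:forced} it contains every input edge that is isolated in its block. It is therefore a valid output $F$. Since $m\ge n/8$ is large, Lemma~\ref{lem:iso} shows that the cost is
\[
\Omega(sm)=\Omega(s^2q^3)=\Omega\bigl(s^2(n/s)^{3/2}\bigr)=\Omega(\sqrt s\,n^{3/2}).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:gap}
Corollary 16 of \cite{FWY20} asserts that there is a bipartite graph of girth $6$ with $\Theta(n/s)$ vertices of degree $\sqrt{sn}$ on one side and $\Theta(n)$ vertices of degree $\sqrt{n/s}$ on the other. Suppose $s\le n/4$. A vertex on the small side starts $\sqrt{sn}\,(\sqrt{n/s}-1)\ge n/2$ paths of length two. There is no $4$-cycle, so these paths end at distinct vertices of the small side. This forces $s=O(1)$.

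Changing the degrees does not help. A bipartite graph with sides of sizes $a,b$ and no $4$-cycle has at most $a\sqrt b+b$ edges \cite{KST54}. Here that is $O(n^{3/2}/s+n)$, so the reduction in \cite{FWY20} cannot give a bound of larger order than $n^{3/2}+sn$. Theorem~\ref{thm:main} shows that the bound stated there is nevertheless true.
\end{remark}

\subsection{Multiplicative \texorpdfstring{$(2k-1)$}{(2k-1)}-Spanners with and without Duplication}

Lemma~\ref{lem:iso} also replaces multiparty disjointness for general stretch. The hypothesis below is Erd\H{o}s's girth conjecture for $k$. The graph $Z$ verifies it for $k=2$, and the graphs of \cite{Ben66} verify it for $k=3,5$.

\begin{theorem}\label{thm:general}
Fix $k$, and suppose that for all large $N$ there is an $N$-vertex graph $Z_N$ with $\Omega(N^{1+1/k})$ edges and girth greater than $2k$. For $1\le s\le n/2$, computing a multiplicative $(2k-1)$-spanner takes $\Omega(sn^{1+1/k})$ bits with duplication and $\Omega(s^{1/2-1/(2k)}n^{1+1/k}+sn)$ bits without duplication.
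\end{theorem}

\begin{proof}
If $M_1=\dots=M_s$, every input edge is isolated. So Lemma~\ref{lem:iso} contains the fact, shown in \cite{PVZ12} for $m\ge3200s$, that computing the union of $s$ subsets of a large $m$-element set takes $\Omega(sm)$ bits. A subgraph of $Z_N$ is its own only $(2k-1)$-spanner. Taking $N=n$ gives the bound with duplication.

To remove duplication we split vertices as in \cite{FWY20}. Let $h=\lceil\sqrt s\,\rceil$ and $N=\lfloor n/h\rfloor$. Give the players distinct pairs $(r_i,r_i')\in\{1,\dots,h\}^2$. Player $P^i$ replaces each of its edges $uv\in E(Z_N)$, where $u<v$, by $\{(u,r_i),(v,r_i')\}$. The new edge sets are disjoint. A $(2k-1)$-spanner of the new graph projects to a $(2k-1)$-spanner of the old one, and so reveals the union. The cost is therefore $\Omega(sN^{1+1/k})=\Omega(s^{1/2-1/(2k)}n^{1+1/k})$.

Finally, every spanner contains every isolated edge of its graph. Applying Lemma~\ref{lem:iso} to $s$ disjoint perfect matchings of $K_{\lfloor n/2\rfloor,\lfloor n/2\rfloor}$ gives $\Omega(sn)$.
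\end{proof}

\section{Additive Spanners}

\begin{corollary}\label{cor:add}
For $1\le s\le n/2$, computing an additive $2$-spanner takes $\Omega(\sqrt s\,n^{3/2})$ bits without duplication and $\Omega(sn^{3/2})$ bits with duplication.
\end{corollary}

\begin{proof}
An additive $2$-spanner is a multiplicative $3$-spanner. Apply Theorem~\ref{thm:main}, and Theorem~\ref{thm:general} with $k=2$.
\end{proof}

The protocols of \cite[Theorem 10]{FWY20} and \cite{WZ13} match these two bounds up to logarithmic factors. In particular, Theorem~\ref{thm:main} is tight up to such factors.

\section{Conclusions}

All the bounds in Table~\ref{tab} come from one obstacle: a player cannot tell which of its edges are isolated. The blow-up by a factor $s$ is special to stretch $3$. Paths of length $5$ can bypass an edge that is isolated in its block, and indeed $5$-spanners without duplication cost only $\tilde O(s^{1/3}n^{4/3}+sn)$ bits \cite{FWY20}. For fixed $k\ge4$, our argument leaves open the gap between Theorem~\ref{thm:general} and the upper bound $\tilde O(s^{1-2/k}n^{1+1/k}+sn)$ of \cite{FWY20}.

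\appendix
\section{Proofs of the Standard Lemmas}\label{app:simple}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
(a) Simulate each side of the link against $\pi$. The first condition is that $P^i$, fed the coordinator's messages from $\pi$, gives the replies in $\pi$. The second is that the coordinator and the other players, fed those replies, send exactly the coordinator's messages in $\pi$ on this link and halt. By induction on the messages, $\Pi_i=\pi$ if and only if both conditions hold. The output is then that of the second simulation, which does not read $E_i$.

(b) Write each bit of $\Pi_i$ together with a flag saying whether it ends its message, and append a terminator. There are five possible symbols, so this gives a prefix-free code of length $3(|\Pi_i|+1)$. Entropy is at most the expected length of such a code.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pinsker}]
We may assume $u\ne u'$. Let $Q$ and $Q'$ be the two distributions, and let $\bar Q$ be the distribution of $T$ given $V=v$. The quantity $\I(U;T\mid V)$ is the expected Kullback--Leibler divergence of the distribution of $T$ given $(U,V)$ from its distribution given $V$. All terms of this expectation are nonnegative. Keep the two belonging to our events, and apply Pinsker's inequality $D(Q\,\|\,\bar Q)\ge2\Delta(Q,\bar Q)^2$ and the triangle inequality:
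\[
\I(U;T\mid V)\ge2\gamma\bigl(\Delta(Q,\bar Q)^2+\Delta(Q',\bar Q)^2\bigr)
\ge\gamma\bigl(\Delta(Q,\bar Q)+\Delta(Q',\bar Q)\bigr)^2\ge\gamma\delta^2.\qedhere
\]
\end{proof}

\end{document}
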